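# Sharp constants in Grothendieck's inequalities for JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the little Grothendieck inequality for every JB\*-triple with every constant larger than $\sqrt2$, which is optimal. This was known for JB\*-algebras, while for general triples the best bound was $2+\varepsilon$. For normal operators on atomic JBW\*-triples we obtain the constant $\sqrt2$ itself. We also extend Haagerup's bilinear inequality, with its sharp constant $2$, to all JB\*-triples. This lowers the constant in the bilinear Barton–Friedman inequality from $8(1+2\sqrt3)+\varepsilon$ to $4+\varepsilon$. Finally, we determine the optimal constants in both inequalities when they are formulated with states on JB\*-algebras.

## 1. Introduction

All spaces are complex, and all triples and algebras are nonzero. Let $E$ be a JB\*-triple and $\varphi\in E^*$. Choose $z$ in the closed unit ball of $E^{**}$ with $\varphi(z)=\|\varphi\|$, and put
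$$\langle x,y\rangle_\varphi=\varphi\{x,y,z\},\qquad \|x\|_\varphi=\langle x,x\rangle_\varphi^{1/2}.$$
The *little Grothendieck inequality with constant $K$* says that for every bounded operator $T$ from $E$ to a Hilbert space there is a norm-one $\varphi\in E^*$ with
$$\|Tx\|\le K\|T\|\,\|x\|_\varphi\qquad(x\in E).\tag{1}$$

### Previous results

Barton and Friedman [1] stated (1) with $K=\sqrt2$. Their argument requires that $T^{**}$ attain its norm; see Peralta and Rodríguez Palacios [16], who proved a substitute with two functionals. To our knowledge, the best general results are the following.

* Hamhalter, Kalenda, Peralta and Pfitzner [11] proved (1) for all JB\*-triples and all $K>2$.
* Kalenda, Peralta and Pfitzner [12] proved (1) for all $K>\sqrt2$ when $E$ is a JB\*-algebra. They showed that no $K<\sqrt2$ is possible. They asked whether their theorem holds for all JB\*-triples, and whether $K=\sqrt2$ is admissible.
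* By [11, Theorem 1.1], if $G>8(1+2\sqrt3)\approx35.7$ and $V$ is a bounded bilinear form on a product $E\times F$ of JB\*-triples, then there are norm-one $\varphi\in E^*$, $\psi\in F^*$ with
$$|V(x,y)|\le G\|V\|\,\|x\|_\varphi\|y\|_\psi\qquad(x\in E,\ y\in F).\tag{2}$$

### New results

An operator from a JBW\*-triple to a Hilbert space is *normal* if it is weak\*-to-weak continuous.

**Theorem A.** *Inequality (1) holds for every JB\*-triple $E$ and every $K>\sqrt2$. If $T\ne0$, the functional can be chosen of the form $\varphi=\langle T(\cdot),\xi\rangle$. In particular, it can be chosen normal when $E$ is a JBW\*-triple and $T$ is normal.*

This extends the main theorem of [12] to all JB\*-triples and answers both questions posed in [12, Section 8]. In the atomic case we can also take $K=\sqrt2$.

**Theorem B.** *Let $M$ be an atomic JBW\*-triple, that is, an $\ell_\infty$-sum of Cartan factors. For every normal operator $T$ from $M$ to a Hilbert space there is a norm-one $\varphi\in M_*$ with*
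$$\|Tx\|\le\sqrt2\,\|T\|\,\|x\|_\varphi\qquad(x\in M).$$
*Consequently (1) holds with $K=\sqrt2$ whenever $E^{**}$ is atomic, for instance for the C\*-algebra of compact operators.*

Atomic triples were treated, with larger constants, by Peralta [15]. In the next theorem $L(a,b)x=\{a,b,x\}$.

**Theorem C.** *Let $V$ be a bounded bilinear form on a product $E\times F$ of JB\*-triples.*

*(a) For all $x_1,\dots,x_n\in E$ and $y_1,\dots,y_n\in F$,*
$$\Big|\sum_jV(x_j,y_j)\Big|\le2\|V\|\,\Big\|\sum_jL(x_j,x_j)\Big\|^{1/2}\Big\|\sum_jL(y_j,y_j)\Big\|^{1/2}.$$
*The constant $2$ is optimal.*

*(b) There are a Hilbert space $H$ and operators $S:E\to H$, $R:F\to H^*$ with $V(x,y)=(Ry)(Sx)$ and $\|R\|\|S\|\le2\|V\|$.*

*(c) Inequality (2) holds for every $G>4$. If $E,F$ are JBW\*-triples and $V$ is separately weak\*-continuous, then $\varphi,\psi$ can be chosen normal.*

In a C\*-algebra, $\|\sum L(x_j,x_j)\|\le\frac12(\|\sum x_j^*x_j\|+\|\sum x_jx_j^*\|)$. So (a) contains Haagerup's inequality [9]. Hilbert space factorization for triples goes back to Chu, Iochum and Loupias [6].

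**Theorem D.** *Let $A,B$ be JB\*-algebras.*

*(a) For every bounded bilinear form $V$ on $A\times B$ there are states $\omega$ of $A$ and $\rho$ of $B$ with*
$$|V(x,y)|\le4\|V\|\,\omega(x\circ x^*)^{1/2}\rho(y\circ y^*)^{1/2}.$$

*(b) This constant $4$ is optimal. So is the constant $2$ in the inequality $\|Tx\|\le2\|T\|\,\omega(x\circ x^*)^{1/2}$ of [12, Section 6], where $T$ maps $A$ to a Hilbert space and $\omega$ is a state depending on $T$. Both are already optimal for the class of matrix algebras.*

For C\*-algebras, (a) follows from [9]. Part (b) answers the question in [12, Sections 1 and 7] whether the constant $2$ can be lowered.

We do not decide whether $K=\sqrt2$ itself is admissible for every JB\*-triple, or even for every C\*-algebra. For the best constant in (2) we obtain only the range $[2,4]$.

### Methods

Theorem A combines a second-derivative argument, in the spirit of [1], with Edelstein's farthest point theorem [7]. We move the origin of the target Hilbert space instead of perturbing the operator, so the second functional of [16] never appears.

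Theorem C uses Haagerup's method [9] in the form given by Naor, Regev and Vidick [14]. The new ingredient is a sharp fourth-moment estimate valid in all JB\*-triples, obtained from Bernstein's inequality. The example in Theorem D uses the operators of Haagerup and Itoh [10].

## 2. Preliminaries

We write $B_E$ for the closed unit ball of $E$. The triple product is symmetric and linear in the outer variables and conjugate linear in the middle one, and each $L(a,a)$ is hermitian. We use the following standard facts; see also [5] and [12, Section 2].

**(F1)** $E^{**}$ is a JBW\*-triple containing $E$ as a subtriple, and the product of a JBW\*-triple is separately weak\*-continuous [2]. Moreover $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$ [8].

**(F2)** If $M$ is a JBW\*-triple and $\varphi\in M_*$, then $(x,y)\mapsto\varphi\{x,y,z\}$ is a positive semidefinite sesquilinear form which is the same for all $z\in B_M$ with $\varphi(z)=\|\varphi\|$ [1, Proposition 1.2]. In particular, $\|x\|_\varphi^2\le\|\varphi\|\|x\|^2$ and $\|x\|_{\lambda\varphi}^2=|\lambda|\,\|x\|^2_\varphi$ for $\lambda\in\mathbb C$.

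**(F3)** For $x\in E$, the vector field $z\mapsto x-\{z,x,z\}$ is complete on the open unit ball: its integral curves starting there exist and stay there for all real times. Surjective linear isometries of $E$ preserve the triple product. Both facts are due to Kaup [13].

**(F4)** The closed subtriple generated by $a\neq0$ is isometrically isomorphic to $C_0(\Omega)$ with product $f\bar gh$. Here $\Omega\subset(0,\|a\|]$, the set $\Omega\cup\{0\}$ is compact, and $a$ corresponds to $\lambda\mapsto\lambda$ [13].

**(F5)** If $u,v$ are tripotents and $\{u,u,v\}=0$, then $L(u,v)=0$.

Since $M_*$ is norm closed in $M^*$, a bounded operator $T:M\to H$ is normal as soon as $f\circ T\in M_*$ for all $f$ in a dense subset of $H^*$.

## 3. Proof of Theorem A

The first lemma is a case of Edelstein's theorem [7]. We include a proof by the iteration of Borwein and Preiss [4].

**Lemma 1.** *Let $C$ be a nonempty closed subset of the unit ball of a Hilbert space $H$, and let $\eta>0$. There is $h\in H$ with $\|h\|\le\eta$ such that $c\mapsto\|c+h\|$ attains its maximum on $C$.*

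*Proof.* Choose $\delta\in(0,1)$ with $\delta/(1-\delta)\le\eta$, and put $\delta_n=2^{-n}\delta$ for $n\ge1$. Let $F_0(c)=\|c\|^2$. Inductively choose $c_n\in C$ and define $F_n$ so that
$$F_{n-1}(c_n)\ge\sup_CF_{n-1}-8^{-n},\qquad F_n(c)=F_{n-1}(c)-\delta_n\|c-c_n\|^2.$$
Since $F_n(c_n)=F_{n-1}(c_n)$,
$$\begin{aligned}\delta_n\|c_{n+1}-c_n\|^2&=F_{n-1}(c_{n+1})-F_n(c_{n+1})\\&\le\big(F_{n-1}(c_n)+8^{-n}\big)-\big(F_n(c_n)-8^{-n-1}\big)\le2\cdot8^{-n}.\end{aligned}$$
Thus $\|c_{n+1}-c_n\|\le(2/\delta)^{1/2}2^{-n}$, and $c_n$ converges to some $c_\infty\in C$.

The functions $F_n$ converge uniformly on $C$ to
$$F(c)=\|c\|^2-\sum_n\delta_n\|c-c_n\|^2=(1-\delta)\|c+h\|^2+\text{const},\qquad h=\frac1{1-\delta}\sum_n\delta_nc_n.$$
The choice of the $c_n$ gives $F(c_\infty)=\sup_CF$, and $\|h\|\le\eta$. ∎

**Lemma 2.** *Let $E$ be a JB\*-triple, $T:E\to H$ a bounded operator and $h\in H$. Suppose that $z\mapsto\|Tz+h\|$ attains its maximum over $B_E$ at $e$. Put $\varphi=\langle T(\cdot),Te+h\rangle$. Then $\varphi(e)=\|\varphi\|$ and*
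$$\|Tx\|^2+\|T\{e,x,e\}\|^2\le2\|x\|_\varphi^2\qquad(x\in E).$$

*Proof.* For $z\in B_E$ we have
$$\operatorname{Re}\langle Tz+h,Te+h\rangle\le\|Te+h\|^2,$$
that is, $\operatorname{Re}\varphi(z)\le\operatorname{Re}\varphi(e)$. Hence $\varphi(e)=\|\varphi\|$, and so $\|x\|_\varphi^2=\varphi\{x,x,e\}$.

Fix $x\in E$ and $\zeta\in\{1,i\}$, and put $y=\{e,x,e\}$. Let $\gamma$ be the local solution of
$$\gamma'=\zeta x-\{\gamma,\zeta x,\gamma\},\qquad\gamma(0)=e.$$
By (F3), the solutions with initial values $re$, $0<r<1$, stay in the open unit ball. Continuous dependence on the initial value gives $\gamma(t)\in B_E$ for all sufficiently small $|t|$. Moreover,
$$\gamma'(0)=\zeta x-\bar\zeta y,\qquad\gamma''(0)=-2\{\gamma'(0),\zeta x,e\}=-2\{x,x,e\}+2\bar\zeta^{\,2}\{y,x,e\}.$$

The function $t\mapsto\frac12\|T\gamma(t)+h\|^2$ has a local maximum at $0$. Its second derivative there is $\|T\gamma'(0)\|^2+\operatorname{Re}\varphi(\gamma''(0))$, which is therefore nonpositive. For $\zeta=1$ and $\zeta=i$ this reads
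$$\begin{aligned}\|Tx-Ty\|^2&\le2\|x\|^2_\varphi-2\operatorname{Re}\varphi\{y,x,e\},\\ \|Tx+Ty\|^2&\le2\|x\|^2_\varphi+2\operatorname{Re}\varphi\{y,x,e\}.\end{aligned}$$
Add the two inequalities and use the parallelogram law. ∎

*Proof of Theorem A.* We may assume $\|T\|=1$. Choose $\eta>0$ with $2(1+\eta)\le K^2$.

Consider $T^{**}:E^{**}\to H$. The set $T^{**}(B_{E^{**}})$ is weakly compact, hence norm closed. By Lemma 1 there are $h\in H$ with $\|h\|\le\eta$ and $e\in B_{E^{**}}$ maximizing $\|T^{**}z+h\|$ over $B_{E^{**}}$.

Put $\varphi_0=\langle T(\cdot),T^{**}e+h\rangle\in E^*$. Then $\|\varphi_0\|\le1+\eta$, and the normal extension of $\varphi_0$ to $E^{**}$ is $\langle T^{**}(\cdot),T^{**}e+h\rangle$. Lemma 2, applied to $T^{**}$, gives $\|Tx\|^2\le2\|x\|^2_{\varphi_0}$. In particular $\varphi_0\ne0$. With $\varphi=\varphi_0/\|\varphi_0\|$ we obtain
$$\|Tx\|^2\le2\|\varphi_0\|\,\|x\|_\varphi^2\le K^2\|x\|_\varphi^2\qquad(x\in E).\qquad∎$$

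For completeness we recall from [12] why $\sqrt2$ cannot be lowered. A Hilbert space is a Cartan factor with product
$$\{x,y,z\}=\tfrac12\big(\langle x,y\rangle z+\langle z,y\rangle x\big).\tag{3}$$
If $\varphi=\langle\cdot,e\rangle$ with $\|e\|=1$, and $x\perp e$, then $\|x\|_\varphi^2=\frac12\|x\|^2$. So the identity operator of $\mathbb C^2$ requires $K\ge\sqrt2$.

## 4. Proof of Theorem B

We pass to the limit in Theorem A. The functionals may converge weakly to zero, so we take limits of the seminorms instead. All limits over $n$ in this section are taken along a fixed free ultrafilter on $\mathbb N$.

Every Cartan factor $C$ is finite-dimensional, or a spin factor, or one of the spaces
$$B(\mathcal H,\mathcal K),\qquad\{x\in B(\mathcal H):x^{\mathsf T}=x\},\qquad\{x\in B(\mathcal H):x^{\mathsf T}=-x\}\tag{4}$$
with product $\frac12(xy^*z+zy^*x)$. Transposes and complex conjugates refer to a fixed orthonormal basis. Let $C^0$ be the space of compact operators in $C$ in the cases (4), and let $C^0=C$ otherwise. Then $C^0$ is weak\*-dense in $C$.

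**Lemma 3.** *Let $(\varphi_n)$ be a bounded sequence in the predual of a Cartan factor $C$. There is $\varphi\in C_*$ such that*
$$\|\varphi\|\le\lim_n\|\varphi_n\|\qquad\text{and}\qquad\lim_n\|x\|_{\varphi_n}\le\|x\|_\varphi\quad(x\in C^0).$$

*Proof.* **Finite dimension.** Choose $z_n\in B_C$ with $\varphi_n(z_n)=\|\varphi_n\|$. The norm limits $\varphi=\lim\varphi_n$ and $z=\lim z_n$ satisfy $\varphi(z)=\|\varphi\|$ and $\varphi\{x,x,z\}=\lim\varphi_n\{x,x,z_n\}$.

**The spaces (4).** The normal functionals are $\varphi_t(x)=\operatorname{tr}(xt^*)$ with $t\in C$ of trace class. In the last two cases this is seen by composing with the normal projection $x\mapsto\frac12(x\pm x^{\mathsf T})$.

Let $t=u|t|$ be the polar decomposition. Then $u$ lies in the weak\*-closed subtriple generated by $t$, hence in $C$. So $\|\varphi_t\|=\|t\|_1=\varphi_t(u)$, and
$$2\|x\|^2_{\varphi_t}=\operatorname{tr}(|t|x^*x)+\operatorname{tr}(|t^*|xx^*).\tag{5}$$

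Write $\varphi_n=\varphi_{t_n}$. Let $a=\lim|t_n|$ and $b=\lim|t_n^*|$ in the weak\* topology of the trace class, viewed as the dual of the compact operators. For $x\in C^0$,
$$2\lim_n\|x\|_{\varphi_n}^2=\operatorname{tr}(ax^*x)+\operatorname{tr}(bxx^*).$$
By (5), it suffices to find $t\in C$ with $|t|\ge a$, $|t^*|\ge b$ and $\|t\|_1\le\lim\|t_n\|_1$.

Let $s_1(\cdot)\ge s_2(\cdot)\ge\dots$ denote singular values, completed by zeros. Put $s_k=\lim_ns_k(t_n)$ and $I=\{k:s_k>0\}$. Then $\sum_ks_k\le\lim\|t_n\|_1$. The set $I$ is an initial segment of $\mathbb N$, and its cardinality does not exceed the dimension of either underlying Hilbert space.

The compressions of $|t_n|$ to any finite-dimensional subspace converge in norm to the compression of $a$. The max–min formula for eigenvalues therefore gives $s_k(a)\le s_k$. Likewise $s_k(b)\le s_k$. Take orthonormal eigenvectors for the nonzero eigenvalues of $a$ and of $b$, in decreasing order, and extend these families if necessary. This gives orthonormal families $(\xi_k)_{k\in I}$ and $(\eta_k)_{k\in I}$ with
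$$a\le\sum_{k\in I}s_k\,\xi_k\xi_k^*,\qquad b\le\sum_{k\in I}s_k\,\eta_k\eta_k^*,$$
where $\eta\xi^*=\langle\cdot,\xi\rangle\eta$. If $C=B(\mathcal H,\mathcal K)$, take $t=\sum s_k\eta_k\xi_k^*$.

In the other two cases, every $t\in C$ satisfies $t^*=\pm\bar t$, so $|t^*|=\overline{|t|}$. Thus $b=\bar a$, and it suffices to find $t\in C$ with $|t|=\sum s_k\xi_k\xi_k^*$. In the symmetric case take $t=\sum s_k\bar\xi_k\xi_k^*$.

In the antisymmetric case, the conjugate linear map $J\xi=\overline{t_n\xi}$ satisfies $J^2=-t_n^*t_n$. On the eigenspace of $t_n^*t_n$ for an eigenvalue $s^2>0$, the map $J/s$ is conjugate linear with square $-1$. That eigenspace therefore has even dimension. Hence $s_{2j-1}=s_{2j}$ for all $j$, and we take
$$t=\sum_{2j\in I}s_{2j}\big(\bar\xi_{2j}\xi_{2j-1}^*-\bar\xi_{2j-1}\xi_{2j}^*\big).$$

**Spin factors.** Here $C$ is an equivalently normed Hilbert space of dimension at least $3$, with a conjugation and with product
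$$\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-\langle x,\bar z\rangle\bar y.$$
Multiplying a functional $\langle\cdot,w\rangle$ by a unimodular scalar changes neither its norm nor its seminorm. So we may assume $\langle w,\bar w\rangle\ge0$. The functional then has the form
$$\psi=\langle\cdot,\alpha u+i\beta v\rangle,\qquad\alpha\ge\beta\ge0,$$
with $u,v$ orthonormal and real (fixed by the conjugation).

The elements $e_\pm=\frac12(u\pm iv)$ are tripotents with $\{e_\pm,x,e_\pm\}=\langle u\pm iv,x\rangle e_\pm$. By (F1), the functionals $\langle\cdot,u\pm iv\rangle$ have norm at most one. Since $\alpha u+i\beta v$ is a convex combination of $\alpha(u\pm iv)$, we get $\|\psi\|=\alpha=\psi(u)$. Expanding $\psi\{x,x,u\}$ gives
$$\|x\|_\psi^2=\alpha\langle x,x\rangle+2\beta\,\theta_x(u,v),\qquad\theta_x(u,v)=\operatorname{Im}\big(\langle u,x\rangle\langle x,v\rangle\big).\tag{6}$$

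Represent $\varphi_n$ in this way by $\alpha_n,\beta_n,u_n,v_n$. Let $\alpha,\beta$ be the limits of the scalars, and $u',v'$ the weak limits of the vectors. These are real vectors of Hilbert norm at most one. Hence there are real orthonormal $u,v$ with $u'=ru$ and $v'=su+r'v$, where $r,r'\in[0,1]$ and $s\in\mathbb R$.

The form $\theta_x$ is real bilinear and alternating, so
$$\lim_n\theta_x(u_n,v_n)=\theta_x(u',v')=rr'\theta_x(u,v).$$
By (6), $\varphi=\langle\cdot,\alpha u+irr'\beta v\rangle$ has the required properties. ∎

*Proof of Theorem B.* Write $M=\bigoplus_\lambda^{\ell_\infty}C_\lambda$ and assume $\|T\|=1$. For $\psi=(\psi_\lambda)\in M_*$ we have $\|\psi\|=\sum\|\psi_\lambda\|$ and $\|x\|_\psi^2=\sum\|x_\lambda\|^2_{\psi_\lambda}$.

Theorem A gives norm-one $\varphi_n\in M_*$ with $\|Tx\|\le(\sqrt2+\frac1n)\|x\|_{\varphi_n}$. Apply Lemma 3 in each coordinate to obtain $\varphi_\lambda\in(C_\lambda)_*$. Every finite sum of the $\|\varphi_\lambda\|$ is at most one, so $\varphi=(\varphi_\lambda)\in M_*$ and $\|\varphi\|\le1$. Moreover,
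$$\|Tx\|\le\sqrt2\,\|x\|_\varphi\tag{7}$$
on the algebraic direct sum $M^0$ of the spaces $C^0_\lambda$, which is weak\*-dense in $M$.

Let $J_\varphi:M\to H_\varphi$ be the canonical map into the Hilbert space defined by $\langle\cdot,\cdot\rangle_\varphi$. It is normal by (F1). So $(T,J_\varphi)(M^0)$ is weakly dense in $(T,J_\varphi)(M)\subset H\oplus H_\varphi$. Being a subspace, it is also norm dense there. Hence (7) holds on all of $M$.

In particular $\varphi\ne0$, and normalizing $\varphi$ preserves (7). For the last assertion of the theorem, apply this to $T^{**}$. ∎

## 5. Proof of Theorem C

For a finite family $\mathbf x=(x_j)$ in $E$, put
$$D_{\mathbf x}=\sum_jL(x_j,x_j),\qquad\sigma(\mathbf x)=\sup_{\varphi\in E^*,\ \|\varphi\|=1}\ \sum_j\|x_j\|_\varphi^2.$$

**Lemma 4.** *We have $\sigma(\mathbf x)=\|D_{\mathbf x}\|$. For every norm-one $\varphi\in E^*$,*
$$\Big|\sum_j\langle D_{\mathbf x}x_j,x_j\rangle_\varphi\Big|\le\sigma(\mathbf x)^2.$$

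*Proof.* Write $D=D_{\mathbf x}$. By (F1), $z\mapsto\sum_j\varphi\{x_j,x_j,z\}$ is the normal extension of $\varphi\circ D$ to $E^{**}$. Hence $\sigma(\mathbf x)\le\|D\|$.

The operator $D$ is hermitian. By Sinclair's theorem [17], its norm equals its spectral radius, and hence its numerical radius:
$$\|D\|=\sup\{|\psi(Dz)|:z\in E,\ \psi\in E^*,\ \|z\|=\|\psi\|=\psi(z)=1\}.$$
For such pairs, $\psi(Dz)=\sum\|x_j\|^2_\psi$. Thus $\|D\|\le\sigma(\mathbf x)$.

Now consider the entire function
$$g(w)=\sum_j\langle e^{iwD}x_j,x_j\rangle_\varphi,$$
which has exponential type at most $\|D\|$. For real $t$, the operator $U=e^{itD}$ is a surjective isometry, so it preserves the triple product. Therefore $D_{U\mathbf x}=UDU^{-1}$, and $\sigma(U\mathbf x)=\sigma(\mathbf x)$. By the Cauchy–Schwarz inequality, $|g(t)|\le\sigma(\mathbf x)$ on $\mathbb R$.

Bernstein's inequality [3, Chapter 11] states that an entire function of exponential type at most $\tau$ which is bounded by $m$ on $\mathbb R$ has derivative bounded by $\tau m$ on $\mathbb R$. It gives $|g'(0)|\le\|D\|\,\sigma(\mathbf x)=\sigma(\mathbf x)^2$, which is the claim. ∎

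For $a\in E$ and $\operatorname{Re}w>0$, let $a^{[w]}\in E$ correspond to $\lambda\mapsto\lambda^w$ under (F4), with $0^{[w]}=0$. Thus $a^{[1]}=a$ and $a^{[3]}=\{a,a,a\}$.

As in [14], let $\nu$ be the probability measure on $\mathbb R$ with density $\frac12\operatorname{sech}(\pi t/2)$. Its Fourier transform is $\operatorname{sech}$, so $\int r^{it}\,d\nu(t)=2r/(1+r^2)$. Equivalently,
$$2r=\int_{\mathbb R}\big(r^{it}+r^{2+it}\big)\,d\nu(t)\qquad(r>0).\tag{8}$$

**Lemma 5.** *Let $a\in E$, $b\in F$, $\varphi\in E^*$ and $t\in\mathbb R$. Then*
$$\|a^{[2+it]}\|_\varphi^2=\langle a^{[3]},a\rangle_\varphi,\tag{9}$$
$$\Big|2V(a,b)-\int_{\mathbb R}V\big(a^{[2+is]},b^{[2+is]}\big)\,d\nu(s)\Big|\le\|V\|.\tag{10}$$

*Proof.* We may assume $a,b\ne0$. By (F1), the bitranspose of the embedding $C_0(\Omega)\to E$ in (F4) is an isometric triple homomorphism. It lets us regard bounded Borel functions on $\Omega$ as elements of $E^{**}$.

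Take a finite Borel partition $P=(\Omega_k)$ of $\Omega$ and points $\lambda_k\in\Omega_k$. Let $u_k\in E^{**}$ be the tripotent given by the indicator function of $\Omega_k$, and put
$$a_P^{[w]}=\sum_k\lambda_k^wu_k\qquad(\operatorname{Re}w\ge0).$$
Then $\|a_P^{[w]}\|\le\|a\|^{\operatorname{Re}w}$. If $\operatorname{Re}w>0$, then $a_P^{[w]}\to a^{[w]}$ in norm as the mesh of $P$ tends to zero.

By (F5), $\langle u_k,u_l\rangle_\varphi=0$ for $k\ne l$. Hence
$$\|a_P^{[2+it]}\|^2_\varphi=\sum_k\lambda_k^4\|u_k\|_\varphi^2=\langle a_P^{[3]},a_P^{[1]}\rangle_\varphi,$$
and (9) follows in the limit.

Define $b_Q^{[w]}=\sum_l\mu_l^wv_l\in F^{**}$ in the same way. Extend $V$ to a bilinear form of the same norm on $E^{**}\times F^{**}$, for instance by an Arens extension. Apply (8) to $r=\lambda_k\mu_l$, multiply by $V(u_k,v_l)$, and sum over $k,l$:
$$2V\big(a_P^{[1]},b_Q^{[1]}\big)-\int V\big(a_P^{[2+is]},b_Q^{[2+is]}\big)\,d\nu(s)=\int V\big(a_P^{[is]},b_Q^{[is]}\big)\,d\nu(s).$$
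The right side has modulus at most $\|V\|$. Let the meshes tend to zero along a sequence. Dominated convergence gives (10). ∎

*Proof of Theorem C(a).* Put
$$m=\sup\Big\{\Big|\sum_jV(x_j,y_j)\Big|:\ \sigma(\mathbf x)\le\tfrac12,\ \sigma(\mathbf y)\le\tfrac12\Big\},$$
where the supremum runs over pairs of finite families of any common length. The known inequality (2) and Cauchy–Schwarz show that $m<\infty$. By homogeneity and Lemma 4, it suffices to prove $m\le\|V\|$.

Take admissible families $\mathbf x,\mathbf y$ of length $n$. Let $\zeta$ be uniformly distributed on $\{1,i,-1,-i\}^n$, and put
$$X=\sum_j\zeta_jx_j,\qquad Y=\sum_j\bar\zeta_jy_j.$$
Then $\mathbb E\,V(X,Y)=\sum_jV(x_j,y_j)$. We also have
$$\mathbb E\,\zeta_j\bar\zeta_k\zeta_l\bar\zeta_r=\delta_{jk}\delta_{lr}+\delta_{jr}\delta_{kl}-\delta_{jk}\delta_{kl}\delta_{lr}.$$
For every norm-one $\varphi\in E^*$ and every real $t$, identity (9) and the outer symmetry of the product give
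$$\begin{aligned}\mathbb E\,\|X^{[2+it]}\|_\varphi^2&=\mathbb E\,\langle\{X,X,X\},X\rangle_\varphi\\&=2\sum_j\langle D_{\mathbf x}x_j,x_j\rangle_\varphi-\sum_j\langle x_j^{[3]},x_j\rangle_\varphi\ \le\ 2\sigma(\mathbf x)^2\le\tfrac12.\end{aligned}$$
Here we used Lemma 4 and the fact that $\langle x_j^{[3]},x_j\rangle_\varphi\ge0$ by (9).

So the finite family $\big(2^{-n}X(\zeta)^{[2+it]}\big)_\zeta$, indexed by the $4^n$ values of $\zeta$, again has $\sigma\le\frac12$. The same holds for $Y$. By the definition of $m$,
$$\big|\mathbb E\,V\big(X^{[2+it]},Y^{[2+it]}\big)\big|\le m\qquad(t\in\mathbb R).$$
Apply (10) to $(X,Y)$ and take expectations. This gives
$$2\Big|\sum_jV(x_j,y_j)\Big|\le\|V\|+m.$$
Hence $2m\le\|V\|+m$. As $m$ is finite, $m\le\|V\|$.

For optimality, take $E=F=\mathbb C^n$ with the product (3), and $V(x,y)=\sum_kx(k)y(k)$, which has norm one. For the standard basis, $\sum V(e_j,e_j)=n$ and $\sum L(e_j,e_j)=\frac{n+1}2\,\mathrm{id}$. So the constant is at least $2n/(n+1)$ for every $n$. ∎

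*Proof of Theorem C(b).* Let $\mathcal Q(E)$ be the pointwise closure of the convex hull of the functions $\|\cdot\|_\varphi^2$ with $\|\varphi\|=1$. It is a compact convex subset of $\prod_{x\in E}[0,\|x\|^2]$. Each of its elements is the square of a pre-Hilbertian seminorm.

On $\mathcal Q(E)\times\mathcal Q(F)$ consider the continuous affine functions
$$f_{\mathbf x,\mathbf y}(p,q)=\sum_j\Big(\|V\|\big(p(x_j)+q(y_j)\big)-\operatorname{Re}V(x_j,y_j)\Big).$$
They form a convex cone, since families can be concatenated and rescaled. By (a),
$$\max f_{\mathbf x,\mathbf y}=\|V\|\big(\sigma(\mathbf x)+\sigma(\mathbf y)\big)-\operatorname{Re}\sum_jV(x_j,y_j)\ge0.$$
The minimax theorem yields a single pair $(p,q)$ at which all these functions are nonnegative. Thus $\operatorname{Re}V(x,y)\le\|V\|(p(x)+q(y))$ for all $x,y$.

Replace $(x,y)$ by $(s\lambda x,s^{-1}y)$ and optimize over $s>0$ and $|\lambda|=1$. This gives
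$$|V(x,y)|\le2\|V\|\,p(x)^{1/2}q(y)^{1/2}.\tag{11}$$
Let $S:E\to H$ be the canonical map, with dense range, into the Hilbert space defined by $p$. Then $\|S\|\le1$. By (11), the formula $(Ry)(Sx)=V(x,y)$ defines an operator $R:F\to H^*$ with $\|R\|\le2\|V\|$. ∎

*Proof of Theorem C(c).* Apply Theorem A to $S$ and $R$ with $K=(G/2)^{1/2}>\sqrt2$. We obtain norm-one $\varphi,\psi$ with
$$|V(x,y)|\le\|Sx\|\|Ry\|\le K^2\|S\|\|R\|\,\|x\|_\varphi\|y\|_\psi\le G\|V\|\,\|x\|_\varphi\|y\|_\psi.$$

Suppose now that $E,F$ are JBW\*-triples and $V$ is separately weak\*-continuous. Then $R$ is normal, because $S$ has dense range and each $y\mapsto(Ry)(Sx)$ is weak\*-continuous.

Let $\Pi$ be the orthogonal projection of $H$ onto $\big(\bigcap_y\ker Ry\big)^\perp$. Then $V(x,y)=(Ry)(\Pi Sx)$, and the restrictions of the functionals $Ry$ are dense in $(\Pi H)^*$. Hence $\Pi S$ is normal as well. Applying Theorem A to $\Pi S$ and $R$ gives normal $\varphi,\psi$. ∎

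By Cauchy–Schwarz and Lemma 4, inequality (2) with constant $G$ implies (a) with constant $G$. So (2) cannot hold in general with $G<2$.

## 6. Proof of Theorem D

**(a)** We use [11, Proposition 3.2], applied to the unit of $A^{**}$. It says that for each norm-one $\varphi\in A^*$ there is a state $\omega$ of $A$ with $\|x\|_\varphi^2\le2\omega(x\circ x^*)$ for all $x\in A$.

The positive functionals of norm at most one form a weak\*-compact convex set. So every $p\in\mathcal Q(A)$ satisfies $p(x)\le2\omega(x\circ x^*)$ for all $x$, for some such functional $\omega$. We may enlarge $\omega$ to a state. The same applies to $B$, and (11) gives the assertion.

**(b)** We use the creation operators of [10], keeping their domain and range as orthogonal summands.

Let $N=2n+1$, $\mathcal H_0=\Lambda^n\mathbb C^N$, $\mathcal H_1=\Lambda^{n+1}\mathbb C^N$ and $A=B(\mathcal H_0\oplus\mathcal H_1)$. Let $P_0,P_1$ be the projections onto the two summands. For $\alpha\in\mathbb C^N$, let $c(\alpha)\in A$ act as $\xi\mapsto\alpha\wedge\xi$ on $\mathcal H_0$ and as zero on $\mathcal H_1$. Put $c_j=c(e_j)$.

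If $\|\alpha\|=1$, then $c(\alpha)$ is a partial isometry with initial space $\Lambda^n(\alpha^\perp)$, which has dimension $d=\binom{2n}n$. Consequently $\|c(\alpha)\|_1=d\|\alpha\|$ for all $\alpha$, and by polarization $\operatorname{tr}(c_jc_k^*)=d\,\delta_{jk}$. Define
$$T:A\to\mathbb C^N,\qquad Tx=\big(d^{-1}\operatorname{tr}(xc_j^*)\big)_{j=1}^N.$$
Then $Tc_j=e_j$ and
$$|\langle Tx,\alpha\rangle|=d^{-1}|\operatorname{tr}(x\,c(\alpha)^*)|\le\|x\|\|\alpha\|.$$
So $\|T\|=1$.

A standard basis vector of $\mathcal H_0$ omits exactly $n+1$ of the $e_j$, and a standard basis vector of $\mathcal H_1$ contains exactly $n+1$ of them. Therefore
$$\sum_jc_j^*c_j=(n+1)P_0,\qquad\sum_jc_jc_j^*=(n+1)P_1,\qquad\sum_jc_j\circ c_j^*=\frac{n+1}2\,1.$$

Suppose $\|Tx\|\le K\omega(x\circ x^*)^{1/2}$ for some state $\omega$ and all $x$. Squaring and summing over $x=c_j$ gives $2n+1\le K^2(n+1)/2$. Letting $n\to\infty$ shows that a universal constant $K$ is at least $2$.

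Finally, $V(x,y)=\langle Tx,T(y^*)\rangle$ is a bilinear form of norm one with $V(c_j,c_j^*)=1$. If it satisfies the inequality in (a) with a constant $G$ in place of $4$, then summation and Cauchy–Schwarz give $2n+1\le G(n+1)/2$. So a universal constant $G$ is at least $4$. ∎
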